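\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\Mod}{\opname{Mod}\nolimits}
\newcommand{\proj}{\opname{proj}\nolimits}
\newcommand{\add}{\opname{add}\nolimits}
\newcommand{\per}{\opname{per}\nolimits}
\newcommand{\thick}{\opname{thick}\nolimits}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\ten}{\otimes}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ct}{{\mathcal T}}
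\numberwithin{equation}{section}

\begin{document}

\title[Quadratic duals as hearts]{A short proof that quadratic duals give hearts of $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang proved that the perfect derived category of a positively graded quiver algebra has a bounded $t$-structure whose heart consists of the finite-dimensional modules over the quadratic dual. We give a short direct proof, including the existence of the $t$-structure. It rests on one change of basis in a dg module, and uses neither Koszul duality nor simple-minded collections.\\
{\bf Keywords:} $t$-structure, perfect derived category, quadratic dual, twisted module.\\
{\bf MSC 2020:} 16E35, 16E45, 16G20.
\end{abstract}

\maketitle

\section{Introduction}

A bounded derived category may contain hearts which look very different from the module category it was built from. Yang \cite{Yang} found many examples of this for finite-dimensional algebras, using the following theorem. The purpose of this note is to give it an elementary proof.

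\begin{theorem*}[{\bf \ref{t:main}}]
Let $Q$ be a finite graded quiver whose arrows have positive degrees, let $R$ be a set of homogeneous linear combinations of paths of length at least $2$, and regard $A=kQ/(R)$ as a dg algebra with zero differential. Then $\per(A)$ has a bounded $t$-structure with heart equivalent to $\mod A^!$, the category of finite-dimensional ungraded modules over the quadratic dual of $A$.
\end{theorem*}

No Koszulity or finite-dimensionality is assumed. The algebra $A^!$ is a quotient of a complete path algebra, see Section~\ref{s:heart}. We also reprove the consequence for ungraded algebras.

\begin{theorem*}[{\bf \ref{t:gradable}}]
Let $Q$ be a finite gradable quiver and $A=kQ/I$, with $I$ generated by relations of length at least $2$. Then $\mod A^!$ is equivalent to the heart of a bounded $t$-structure on $\cd^b(\mod A)$. If the relations have length at least $3$, then $A^!$ is derived equivalent to $kQ$.
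\end{theorem*}

In \cite[Theorem 4.1]{Yang} the $t$-structure is taken from Schn\"urer \cite{Schnuerer} and Keller--Nicol\'as \cite{KellerNicolas}. Its heart is found by computing $H^0$ of the dg Koszul dual of $A$, comparing that dg algebra with the endomorphisms of the bar resolution, and following the proof of \cite[Theorem 7.1]{KellerNicolas}. One could instead start from Schn\"urer's description of the heart by dg modules with a flag, or from the $t$-structure of a simple-minded collection \cite[Proposition 5.4]{KoenigYang}. These routes build the $t$-structure out of finite filtrations. In \cite{Schnuerer}, the closest earlier work, an induction shows that cones of filtered modules have filtered models, and a further argument deals with direct summands.

We avoid both steps by working in the homotopy category of \emph{all} dg modules of the form $W\ten_{A^0}A$, with no filtration and no finiteness condition. This category is visibly closed under cones, and it contains the whole derived category, so no direct summand of a perfect module is missed. Its objects can be truncated almost like complexes of vector spaces (Lemma~\ref{l:truncation}). In the heart, the equation $d^2=0$ is the list of relations of the quadratic dual. Finally, the long exact cohomology sequence shows that $\per(A)$ is the bounded part with finite-dimensional nilpotent cohomology. Along the way we obtain all modules over the uncompleted quadratic dual as a heart (Proposition~\ref{p:linear}).

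The individual devices have precedents. Cancelling a contractible summand is the basic step in constructing minimal models. Truncation according to the degrees of generators occurs in \cite{Schnuerer} and, for Adams graded commutative dg algebras, in the work of Kriz--May \cite{KrizMay} and Esnault--Levine \cite{EsnaultLevine}, where the heart is described by flat connections. Twisted modules without a filtration are familiar from derived categories of the second kind \cite{Positselski,CHL}. The computation in Proposition~\ref{p:linear} is the ungraded form of the correspondence between linear complexes and modules over the quadratic dual, due to Mart\'inez-Villa--Saor\'in \cite{MVS}; see also \cite{MOS}. Our contribution is the observation that in the larger category these devices suffice. None of the results just mentioned is used in the proofs.

Section~\ref{s:preliminaries} lists the standard facts that we do use. The truncation is carried out in Section~\ref{s:truncation}, the two theorems are proved in Section~\ref{s:heart}, and Section~\ref{s:example} contains an example.

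\smallskip
We work over an arbitrary field $k$, and modules are right modules.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Quivers}
An arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$. Paths are composed from right to left, so $\alpha=e_{t(\alpha)}\alpha e_{s(\alpha)}$, where $e_i$ is the trivial path at $i$. A finite quiver $Q$ is \emph{gradable} if every closed walk traverses as many arrows forwards as backwards. Equivalently, there are integers $t_i$, $i\in Q_0$, with $t_{s(\alpha)}-t_{t(\alpha)}=1$ for all arrows $\alpha$.

\subsection{Derived categories of dg algebras}\label{ss:dg}
Let $A$ be a graded algebra, viewed as a dg algebra with zero differential. A dg module is then a graded module with an $A$-linear endomorphism $d$ of degree $1$ and square zero. In the homotopy category $\ch(A)$ of dg modules, a short exact sequence which splits as a sequence of graded modules gives a triangle.

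We recall the usual model of the derived category \cite[Sections 3.1 and 4.1]{Keller}. The homotopically projective modules form a thick subcategory $\ch_p(A)$ of $\ch(A)$ containing $A$, and the functor $\ch_p(A)\to\cd(A)$ is an equivalence. Every object of $\ch_p(A)$ is homotopy equivalent to a semifree dg module, whose underlying graded module is a direct sum of shifts of $A$. We therefore identify $\per(A)$ with the thick subcategory of $\ch(A)$ generated by $A$.

\subsection{$t$-structures}\label{ss:t}
A \emph{$t$-structure} on a triangulated category $\cc$ is a pair $(\cc^{\leq0},\cc^{\geq0})$ of strictly full subcategories such that, with $\cc^{\leq n}=\Sigma^{-n}\cc^{\leq0}$ and $\cc^{\geq n}=\Sigma^{-n}\cc^{\geq0}$,
\begin{itemize}
\item[(t1)] $\cc^{\leq-1}\subseteq\cc^{\leq0}$ and $\cc^{\geq1}\subseteq\cc^{\geq0}$;
\item[(t2)] $\Hom(\cc^{\leq0},\cc^{\geq1})=0$;
\item[(t3)] each $X$ lies in a triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\cc^{\leq0}$ and $X''\in\cc^{\geq1}$.
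\end{itemize}
An object is \emph{bounded} if it lies in $\cc^{\geq -n}\cap\cc^{\leq n}$ for some $n$, and the $t$-structure is bounded if all objects are.

The following facts are standard \cite[Section 1.3]{BBD}. Both halves are closed under extensions and direct summands. The triangle in (t3) is unique up to isomorphism; in particular $X'\cong X$ if $X\in\cc^{\leq0}$. The heart $\cc^{\leq0}\cap\cc^{\geq0}$ is abelian, its short exact sequences give triangles, and its groups $\Ext^1(X,Y)$ equal $\Hom(X,\Sigma Y)$. The cohomology functors $H_t^p$, with values in the heart, turn triangles into long exact sequences. A bounded object $X$ is a finite iterated extension of the objects $\Sigma^{-p}H_t^p(X)$.

\section{Truncating twisted modules}\label{s:truncation}

In this section $A=\bigoplus_{p\geq0}A^p$ is any graded algebra for which $K=A^0$ is semisimple. Let $W$ be a graded $K$-module, of arbitrary size. A dg $A$-module is \emph{twisted on $W$} if its underlying graded module is isomorphic to $W\ten_KA$. It is \emph{linear} if it is twisted on a module concentrated in degree $0$.

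Let $\ct\subseteq\ch(A)$ be the full subcategory of objects isomorphic to twisted modules. Shifts and cones of twisted modules are twisted, so $\ct$ is a triangulated subcategory. By Section~\ref{ss:dg} it contains $\ch_p(A)$, and hence
\begin{equation}\label{eq:per}
\per(A)\text{ is the thick subcategory of $\ct$ generated by $A$.}
\end{equation}

\begin{lemma}\label{l:truncation}
Let $X$ be twisted on $W$. There are $K$-submodules $Z\subseteq W^0$ and $N\subseteq W^1$ and a triangle $X'\to X\to X''\to\Sigma X'$ in $\ct$ such that $X'$ is twisted on $W^{<0}\oplus Z$ and $X''$ is twisted on $N\oplus W^{\geq2}$.
\end{lemma}

\begin{proof}
The graded submodule $P=W^{\leq0}\ten_KA$ contains $X^{\leq0}$, and $X^1=W^1\oplus P^1$. Let $\partial\colon W^0\to W^1$ be the corresponding component of $d$, and put $Z=\ker\partial$. As $K$ is semisimple, we may write
\[
W^0=Z\oplus C,\qquad W^1=\partial C\oplus N.
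\]
We replace the generators $\partial C$ by $dC$. Namely, define an $A$-linear map $u\colon X\to X$ by $u(\partial c)=dc-\partial c$ for $c\in C$ and $u=0$ on $W^{\leq0}\oplus N\oplus W^{\geq2}$. Then $u(X)\subseteq P$ and $u(P)=0$, so $1+u$ is an automorphism of the graded module $X$. It yields a decomposition of graded modules
\[
X=\big((W^{<0}\oplus Z)\ten_KA\big)\oplus Y\oplus\big((N\oplus W^{\geq2})\ten_KA\big),
\]
where $Y=(C\oplus dC)\ten_KA$. The differential maps $C\ten_KA$ isomorphically onto $dC\ten_KA$. So $Y$ is a contractible dg submodule, and $X\cong X/Y$ in $\ch(A)$.

Now $dW^{<0}\subseteq X^{\leq 0}\subseteq P$, $dZ\subseteq P$ and $dC\subseteq Y$. Hence $P+Y$ is a dg submodule. It is the sum of the first two summands above, so the graded split exact sequence
\[
0\to(P+Y)/Y\to X/Y\to X/(P+Y)\to0
\]
gives the required triangle.
\end{proof}

Let $\ct^{\leq0}$ (respectively, $\ct^{\geq0}$) consist of the objects isomorphic to a module twisted on some $W$ concentrated in degrees $\leq0$ (respectively, $\geq0$).

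\begin{proposition}\label{p:t-structure}
The pair $(\ct^{\leq0},\ct^{\geq0})$ is a $t$-structure on $\ct$. Its heart consists of the objects isomorphic to linear modules.
\end{proposition}

\begin{proof}
Axiom (t1) is clear. Axiom (t2) holds because a graded module generated in degrees $\leq0$ has no non-zero morphism to one concentrated in degrees $\geq1$. Axiom (t3) is Lemma~\ref{l:truncation}.

Linear modules lie in the heart. Conversely, let $X$ lie in the heart. We may assume that it is twisted on $W$ with $W^{<0}=0$. Then the module $X'$ of Lemma~\ref{l:truncation} is linear, and $X'\cong X$ because $X\in\ct^{\leq0}$.
\end{proof}

\section{Quadratic hearts}\label{s:heart}

Let $Q$ be a finite graded quiver with arrows of positive degree, and let $A=kQ/(R)$, where $R$ consists of homogeneous linear combinations of paths of length at least $2$. Replacing each $r\in R$ by its components $e_jre_i$, we assume that the paths occurring in $r$ are parallel. We have $A^0=K=kQ_0$, and $V=A^1$ has the arrows of degree $1$ as a basis. Below, $\alpha$ and $\beta$ range over these arrows. The kernel of the multiplication $V\ten_KV\to A^2$ is spanned by the set $R_2$ of relations of degree $2$.

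Let $\Gamma$ be the ungraded quiver with vertex set $Q_0$ and arrows $\alpha^*\colon t(\alpha)\to s(\alpha)$. We regard its paths $\alpha^*\beta^*$ as the basis dual to the basis $\beta\alpha$ of $V\ten_KV$. The linear forms on $V\ten_KV$ vanishing on $R_2$ are those which factor through $A^2$. Thus the orthogonal of $R_2$ is
\begin{equation}\label{eq:perp}
R_2^\perp=\Big\{\sum_{\alpha,\beta}f(\beta\alpha)\,\alpha^*\beta^*\ \Big|\ f\in\Hom_k(A^2,k)\Big\}.
\end{equation}
Put
\[
B=k\Gamma/(R_2^\perp),\qquad A^!=\widehat{k\Gamma}/\overline{(R_2^\perp)},
\]
where completion and closure are taken with respect to path length. The algebra $A^!$ is the \emph{quadratic dual} as defined in \cite[Section 4]{Yang}.

\begin{proposition}\label{p:linear}
The functor $F$ which sends a $B$-module $M$ to $M\ten_KA$, with $M$ in degree $0$ and differential
\begin{equation}\label{eq:d}
d(m\ten a)=\sum_\alpha m\alpha^*\ten\alpha a,
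\end{equation}
is an equivalence from $\Mod B$ to the heart of $(\ct^{\leq0},\ct^{\geq0})$.
\end{proposition}

\begin{proof}
Let $M$ be a $K$-module. An $A$-linear endomorphism $d$ of $M\ten_KA$ of degree $1$ amounts to a $K$-linear map $M\to M\ten_KV=\bigoplus_\alpha Me_{t(\alpha)}\ten\alpha$, that is, to one linear map $Me_{s(\alpha)}\to Me_{t(\alpha)}$ for each $\alpha$. So \eqref{eq:d} is a bijection between such endomorphisms and $k\Gamma$-module structures on $M$ extending the action of $K$. We have
\[
d^2(m\ten1)=\sum_{\alpha,\beta}m\alpha^*\beta^*\ten\beta\alpha
\quad\text{in}\quad M\ten_KA^2=\bigoplus_{i}Me_i\ten_ke_iA^2\subseteq M\ten_kA^2.
\]
Applying linear forms to the second factor and using \eqref{eq:perp}, we see that $d^2=0$ if and only if $MR_2^\perp=0$. Hence $F$ is well defined and every linear module is isomorphic to some $FM$.

A morphism of graded modules $FM\to FM'$ is of the form $g\ten1$ for a unique $K$-linear map $g\colon M\to M'$. It commutes with $d$ if and only if $g$ commutes with all $\alpha^*$. Every homotopy is zero, since it sends $M$ into $(FM')^{-1}=0$. So $F$ is fully faithful, and Proposition~\ref{p:t-structure} completes the proof.
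\end{proof}

Let $S_i$ be the one-dimensional $B$-module at the vertex $i$ on which all arrows act as zero. Then $FS_i=e_iA$. Let $\cn\subseteq\Mod B$ consist of the modules of finite length whose composition factors are among the $S_i$. It is closed under submodules, quotients and extensions.

\begin{lemma}\label{l:nilpotent}
Restriction along $B\to A^!$ identifies $\mod A^!$ with $\cn$.
\end{lemma}

\begin{proof}
Let $J\subseteq B$ and $\widehat J\subseteq A^!$ be the ideals generated by the arrows. Since $\Gamma$ is finite, $\widehat J^n$ is the image of the space of all series in paths of length at least $n$, and so $A^!/\widehat J^n=B/J^n$. For $x\in\widehat J$, the element $1-x$ is inverted by the geometric series. By Nakayama's lemma, every finite-dimensional $A^!$-module is therefore annihilated by a power of $\widehat J$. Thus $\mod A^!=\bigcup_n\mod(B/J^n)=\cn$.
\end{proof}

As in \cite{Yang}, let $\cd^{\leq0}$ (respectively, $\cd^{\geq0}$) be the closure of $A$ in $\per(A)$ under extensions, direct summands and $\Sigma$ (respectively, $\Sigma^{-1}$).

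\begin{theorem}[{\cite[Theorem 4.1]{Yang}}]\label{t:main}
The subcategories $\cd^{\leq0}$ and $\cd^{\geq0}$ form a bounded $t$-structure on $\per(A)$, and $F$ restricts to an equivalence from $\mod A^!$ to its heart.
\end{theorem}

\begin{proof}
Identify the heart of $\ct$ with $\Mod B$ via $F$. Let $\cp\subseteq\ct$ consist of the bounded objects $X$ with $H_t^p(X)\in\cn$ for all $p$. By the long exact sequence, $\cp$ is a thick subcategory of $\ct$. It contains $A=\bigoplus_iFS_i$, so $\per(A)\subseteq\cp$ by \eqref{eq:per}. Conversely, composition series of the modules $H^p_t(X)$ exhibit any $X\in\cp$ as a finite iterated extension of objects $\Sigma^{-p}e_iA$ with $H_t^p(X)\neq0$. Hence $\cp=\per(A)$.

The same extensions show that $\cp\cap\ct^{\leq0}\subseteq\cd^{\leq0}$ and $\cp\cap\ct^{\geq0}\subseteq\cd^{\geq0}$. The reverse inclusions hold because the left-hand sides contain $A$ and have the required closure properties. By its definition, $\cp$ is stable under truncation. So $(\cd^{\leq0},\cd^{\geq0})$ is the restriction to $\cp$ of the $t$-structure of $\ct$. It is bounded, and its heart is $\cn$, which is $\mod A^!$ by Lemma~\ref{l:nilpotent}.
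\end{proof}

We turn to ungraded algebras. Let $Q$ be a finite gradable quiver, with integers $t_i$ as in Section~\ref{s:preliminaries}, and let $A=kQ/I$ with $I$ generated by relations of length at least $2$. All paths from $i$ to $j$ have length $t_i-t_j$. So $I$ is homogeneous for path length, and $A$ underlies a graded algebra $A^{gr}$ with arrows in degree $1$. Put $A^!=(A^{gr})^!$. As $Q$ has no oriented cycles, $A$ is finite-dimensional of finite global dimension, and $\cd^b(\mod A)\simeq\ch^b(\proj A)\simeq\per(A)$.

\begin{theorem}[{\cite[Theorem 4.3]{Yang}}]\label{t:gradable}
The closures of $\bigoplus_i\Sigma^{t_i}e_iA$ under extensions, direct summands and $\Sigma$, respectively $\Sigma^{-1}$, form a bounded $t$-structure on $\cd^b(\mod A)$ with heart equivalent to $\mod A^!$. If $I$ is generated by relations of length at least $3$, then $A^!$ has radical square zero and is derived equivalent to $kQ$.
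\end{theorem}

\begin{proof}
Given a complex $X$ of $A$-modules, keep the action and the differential, but put $X^pe_i$ in degree $p+t_i$. The result is a dg $A^{gr}$-module. This regrading is an isomorphism of categories which respects shifts, cones and quasi-isomorphisms, and it sends $\Sigma^{t_i}e_iA$ to $e_iA^{gr}$. So it gives a triangle equivalence $\cd^b(\mod A)\simeq\per(A^{gr})$, and the first assertion follows from Theorem~\ref{t:main}.

Suppose that the relations have length at least $3$. Then $R_2$ is empty, so $\Lambda=A^!$ is the quotient of $kQ^{op}$ by all paths of length $2$, and $\Lambda^!=kQ$. By the first assertion applied to $\Lambda$, the category $\mod kQ$ is the heart of a bounded $t$-structure on $\cd^b(\mod\Lambda)\simeq\per(\Lambda^{gr})$, with simple objects $e_i\Lambda^{gr}$. Since $\Lambda^{gr}$ vanishes in degrees $\geq2$, we have $\Hom(X,\Sigma^pY)=0$ for $p\geq2$ when $X$ and $Y$ are simple, and hence for all $X,Y$ in the heart.

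Let $T$ be the object of the heart given by the free module $kQ$. Then $\Hom(T,\Sigma^pT)$ vanishes for $p\geq2$ by the above, for $p=1$ because $T$ is projective in the heart, and for $p<0$ by (t2). Objects of $\mod kQ$ have finite projective resolutions, so $\add T$ generates $\ch^b(\proj\Lambda)$ as a triangulated category. Rickard's theorem \cite[Theorem 6.4]{Rickard} says that an object with these vanishing and generation properties makes $\Lambda$ derived equivalent to $\End(T)$, which here is $kQ$.
\end{proof}

\section{An example}\label{s:example}

The smallest example with an oriented cycle shows why Section~\ref{s:truncation} takes place in the homotopy category, and where the completion in $A^!$ comes from.

\begin{example}
Let $A=k[x]/(x^2)$ with $x$ in degree $1$. Then $B=k[y]$ and $A^!=k[[y]]$, where $y=x^*$. For $\lambda\in k$, the functor $F$ sends $k[y]/(y-\lambda)$ to the graded module $A$ with differential $d(1)=\lambda x$. These are pairwise non-isomorphic simple objects in the heart of $\ct$. For $\lambda\neq0$ they are acyclic, so they vanish in $\cd(A)$. Only the one with $\lambda=0$ belongs to the subcategory $\per(A)$ of $\ct$. Accordingly, the heart of $\per(A)$ consists of the finite-dimensional vector spaces with a nilpotent endomorphism, which is $\mod k[[y]]$.
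\end{example}

\end{document}
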